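\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\rm(\Alph*)}}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\K}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\sM}{\mathsf M}
\newcommand{\sT}{\mathsf T}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\hq}{/\!/}
\newenvironment{pf}[1]{\medskip\noindent{\bf Proof of #1.}}{\hfill$\square$\medskip}

\begin{document}
\title{Smoothness, rigidity and positivity of $\Gm$-quotients of flag varieties}
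\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X=G/P$ be a flag variety with a faithful $\Gm$-action. For the standard actions on Lagrangian and orthogonal Grassmannians, Fang, Massarenti and Wu proved that the universal family of the Hilbert quotient $X\hq\Gm$ is smooth, and that in characteristic zero it is weak Fano and locally rigid. We treat every flag variety, every action and every characteristic. We prove that the universal family is smooth if and only if the action is given by a minuscule cocharacter. In that case the quotient and the family have no higher tangent cohomology, and so are locally rigid. For an arbitrary action, the same vanishing holds for the orbifold of broken orbits and its universal curve. Their coarse spaces are of Fano type, and are globally $F$-regular in positive characteristic. In particular, in characteristic zero the normalized Chow quotient of a flag variety by any one-parameter subgroup is a Mori dream space. The weak Fano property holds for complete flag varieties but fails in general.
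\end{abstract}

\noindent{\it Keywords:} Hilbert quotients, Chow quotients, flag varieties, local rigidity, varieties of Fano type.

\section{Introduction}

Complete collineations, complete quadrics and complete skew-forms give some of the oldest compactifications in enumerative geometry. Thaddeus \cite{Th} obtained them as Hilbert quotients of ordinary, Lagrangian and orthogonal Grassmannians by a one-dimensional torus. The universal families were built by explicit blow-ups, by Fang and Wu \cite{FW} in the first case and by Fang, Massarenti and Wu \cite{FMW,FMW2} in the other two. According to the main theorems of \cite{FMW}, these families are smooth over any algebraically closed field, and in characteristic zero they are weak Fano and have no higher tangent cohomology. For ordinary Grassmannians the vanishing is due to Fang and Zhu \cite{FZ}. The proof of the vanishing in \cite{FMW} uses the sphericity of the family and the Kawamata--Viehweg theorem.

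Quotients of other flag varieties have been studied over $\mathbb C$. Occhetta, Romano, Sol\'a Conde and Wi\'sniewski \cite{ORSW} proved the smoothness of the Chow quotient of a convex variety by an equalized action, under a codimension hypothesis. In Picard number one, Occhetta and Sol\'a Conde \cite{OS} determined its boundary, nef cone and anticanonical class, and found that the latter need not be nef. For other actions, Musta\c t\u a and Musta\c t\u a \cite{MM} and Knutson \cite{Kn} worked with stacks of equivariant stable maps. In particular, Knutson obtained smooth orbifolds with normal crossing boundary from the smallest regular dominant coweight.

Our aim is to find out what becomes of the theorems of \cite{FMW} for an arbitrary $\Gm$-action on an arbitrary flag variety.

\smallskip
We fix an algebraically closed field $\K$ of any characteristic. Let $G$ be an adjoint semisimple group, $P$ a reduced parabolic subgroup containing no simple factor of $G$, and $\lambda:\Gm\hookrightarrow G$ a subgroup, acting on $X=G/P$. By Demazure's description of $\operatorname{Aut}^0(X)$ \cite{De}, every faithful $\Gm$-action on a flag variety has this form. The {\it Hilbert quotient} $X\hq\Gm$ is the closure in $\operatorname{Hilb}(X)$ of the set of general orbit closures. The action is {\it equalized} if all tangent weights at fixed points lie in $\{0,\pm1\}$. We call $\lambda$ {\it minuscule} if $\langle\lambda,\alpha\rangle\in\{0,\pm1\}$ for every root $\alpha$.

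A {\it chain} is a nodal curve $C_1\cup\dots\cup C_r$, where each $C_i$ is $\PP^1$ with its standard $\Gm$-action and $\infty\in C_i$ is glued to $0\in C_{i+1}$. Its {\it start} is $0\in C_1$ and its {\it end} is $\infty\in C_r$. A {\it broken orbit} is a finite equivariant map from a chain to $X$ which sends the start to the source of the action and the end to the sink. Let $\cM$ be the stack of broken orbits, with universal curve and evaluation map
\[
\pi:\cT\longrightarrow\cM,\qquad f:\cT\longrightarrow X.
\]
We shall see that $\cM$ and $\cT$ are smooth tame stacks with projective coarse spaces $\sM$ and $\sT$. In characteristic zero, $\sM$ is the normalized Chow quotient of $X$.

The first result determines the exact range of the smoothness theorem of \cite{FMW}.

\begin{theorem}\label{smooth}
The following conditions are equivalent.
\begin{enumerate}
\item The total space of the universal family of $X\hq\Gm$ is smooth.
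\item The action is equalized.
\item The cocharacter $\lambda$ is minuscule.
\end{enumerate}
When they hold, $X\hq\Gm\cong\cM$ is a smooth projective variety and its universal family is $\pi:\cT\to\cM$.
\end{theorem}

There is no condition on $P$. Over $\mathbb C$, the implication (B)$\Rightarrow$(A) is close to the results of \cite{ORSW,OS,Kn}; what we add is the converse and the passage to all characteristics. Our main result is that rigidity holds with no hypothesis at all. We write $\Theta$ for tangent sheaves.

\begin{theorem}\label{rigid}
For every $X$ and $\lambda$, and in every characteristic,
\[
H^i(\cM,\Theta_{\cM})=H^i(\cT,\Theta_{\cT})=0\quad\text{for all } i>0.
\]
In particular, whenever the universal family of $X\hq\Gm$ is smooth, both this family and $X\hq\Gm$ are locally rigid.
\end{theorem}

For general $\lambda$ the stack structure is needed. If $\Gm$ acts on $\PP^2$ with weights $0,1,2$, then $\sT$ is the singular surface $\{sx_0x_2=tx_1^2\}\subset\PP^2\times\PP^1$, which can be smoothed.

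A normal projective variety $Z$ is {\it of Fano type} if there is a $\mathbb Q$-divisor $\Delta\ge0$ such that $(Z,\Delta)$ is klt and $-(K_Z+\Delta)$ is ample.

\begin{theorem}\label{fanotype}
For every $X$ and $\lambda$, the varieties $\sM$ and $\sT$ are of Fano type. Moreover:
\begin{enumerate}
\item In positive characteristic, they are globally $F$-regular.
\item In characteristic zero, they are Mori dream spaces. Thus the normalized Chow quotient of a flag variety by any one-parameter subgroup is a Mori dream space.
\end{enumerate}
\end{theorem}

B\"aker, Hausen and Keicher \cite{BHK} proved the last assertion for quadrics. It does not extend to tori of arbitrary rank, since $\overline M_{0,n}$ is a Chow quotient of a Grassmannian \cite{Kap} and is not a Mori dream space for large $n$ \cite{CT}. Nor can ``Fano type'' be replaced by ``weak Fano'', even for smooth universal families.

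\begin{theorem}\label{weak}
\begin{enumerate}
\item If $X=G/B$ is a complete flag variety, then $-K_{\cM}$ and $-K_{\cT}$ are nef and big for every $\lambda$.
\item Let $X$ be the variety of flags $\Lambda_1\subset\Lambda_3\subset\K^5$, where $\dim\Lambda_i=i$, and let $\Gm$ act on $\K^5$ with weights $0,0,1,1,1$. The universal family of $X\hq\Gm$ is smooth, but its anticanonical class is not nef.
\end{enumerate}
\end{theorem}

We do not classify the weak Fano cases, and we do not prove the Mori dream property in positive characteristic.

\smallskip
Here are the ideas of the proofs. As in \cite{BiB,Ha}, we split the tangent sheaf into the logarithmic tangent sheaf and the normal bundles of the boundary divisors. The cohomology of the first is controlled by that of $\Theta_X$, because $f$ is birational. Each boundary divisor of $\cM$ maps birationally to a fibre product of two weighted projective bundles, and its normal bundle is the pullback of $\cO(-1,-1)$. No positivity of $-K$ is needed. For Theorem \ref{fanotype} we compute the canonical class. When $X=G/B$, the class $-K-\partial$ is nef and a perturbation of the boundary $\partial$ gives a log Fano pair. The general case follows by projecting from $G/B$ to $G/P$.

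Section \ref{prel} fixes notation. Section \ref{coord} presents $\cM$ and $\cT$ as torus quotients. In \S\ref{bb} we prove Theorem \ref{smooth} and describe the boundary divisors. Theorems \ref{rigid}, \ref{fanotype} and \ref{weak} are proved in \S\ref{diff}.

\section{Preliminaries}\label{prel}

Choose a very ample line bundle $L$ on $X$ and embed $X$ in the space $\PP(V)$ of lines in $V=H^0(X,L)^\vee$. Linearize $L$ so that $V=\bigoplus_{j=0}^dV_j$, where $u\in\Gm$ acts on $V_j$ by $u^j$ and $V_0,V_d\ne0$. A component $F$ of the fixed locus lies in some $\PP(V_j)$, and we call $\ell(F):=j$ its {\it level}. Each $F$ is a flag variety of the centralizer of $\lambda$. Let $N_F^\pm$ be the positive and negative weight parts of $\Theta_X|_F$, and let $w(F)$ be the sum of the weights of a fibre of $N_F^+$.

The cell $X^+(F)$, resp.\ $X^-(F)$, consists of the points $x$ such that $u\cdot x$ tends to a point of $F$ as $u\to0$, resp.\ $u\to\infty$. By \cite{BB}, the cells $X^\pm(F)$ are Zariski locally trivial over $F$, and their fibres are representations with the weights of $N_F^\pm$. The {\it source} $F_0=X\cap\PP(V_0)$ and the {\it sink} $F_\infty=X\cap\PP(V_d)$ are the components for which $X^+(F_0)$ and $X^-(F_\infty)$ are open. The other components are called {\it inner}. Put
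\[
X^\circ:=X^+(F_0)\cap X^-(F_\infty).
\]
Since the action is faithful, it is free on a dense open set.

We use two vanishing theorems, both valid in every characteristic. A globally generated line bundle on a flag variety has no higher cohomology (Kempf; see \cite{BK}), and $H^i(X,\Theta_X)=0$ for $i>0$ (Demazure \cite{De}).

\begin{lemma}\label{chain}
Let $\cV$ be an equivariant vector bundle on a chain $C$.
\begin{enumerate}
\item The Euler characteristic of $H^*(C,\cV)^{\Gm}$ is the number of weights $\ge0$ at the start minus the number of weights $>0$ at the end.
\item If the weights are $<0$ at the start and at the nodes, and $\le0$ at the end, then $H^*(C,\cV)^{\Gm}=0$.
\end{enumerate}
\end{lemma}

\begin{pf}{Lemma \ref{chain}}
On $\PP^1$ the bundle is a sum of equivariant line bundles. Consider one with weights $m$ at $0$ and $m'$ at $\infty$. Its invariant sections over $\Gm$ form a line. They extend over $0$ exactly when $m\ge0$, and over $\infty$ exactly when $m'\le0$. The \v Cech complex gives both assertions for $\PP^1$, and the normalization sequence gives them for $C$.
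\end{pf}

By an {\it orbifold} we mean a separated stack $[Y/S]$ with projective coarse space, where $Y$ is a smooth irreducible variety and $S$ is a torus acting with finite stabilizers. The stabilizers may be nonreduced, but they are diagonalizable, so the stack is tame. Sheaves on it are $S$-equivariant sheaves on $Y$, and their cohomology is the invariant part of the cohomology on $Y$. The canonical class is $K_Y$ with its natural linearization. Positivity of line bundles refers to the coarse space. When the generic stabilizer is trivial, the map $\operatorname{Lie}S\otimes\cO_Y\to\Theta_Y$ is injective. Its cokernel is then quasi-isomorphic to the tangent complex, and we take it as the tangent sheaf.

\begin{lemma}\label{bir}
Let $g:\mathcal A\to\mathcal B$ be a morphism of orbifolds that restricts to an isomorphism between dense open substacks. Then $Rg_*\cO_{\mathcal A}=\cO_{\mathcal B}$.
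\end{lemma}

\begin{pf}{Lemma \ref{bir}}
Write $\mathcal B=[Y/S]$. By flat base change we may replace $g$ by $\mathcal A':=\mathcal A\times_{\mathcal B}Y\to Y$. The stack $\mathcal A'$ is smooth with finite diagonalizable stabilizers, and it is proper and birational over $Y$. By Bergh's destackification theorem \cite[Theorem 1.2]{Be}, there is a sequence $\mathcal A''\to\mathcal A'$ of blow-ups in smooth centres and root constructions along smooth divisors such that the coarse space $Z$ of $\mathcal A''$ is smooth. The derived direct image of $\cO$ is $\cO$ for each of these operations, and also for $\mathcal A''\to Z$ by tameness. Finally, $Z\to Y$ is a proper birational morphism of smooth varieties. For such a morphism the assertion holds in every characteristic by Chatzistamatiou and R\"ulling \cite{CR}.
\end{pf}

\section{Coordinates for Broken Orbits}\label{coord}

The smoothness of $\cM$ in characteristic zero is essentially known \cite{Kn,MM}. We give a presentation that works in every characteristic and displays the line bundles needed later. It uses a form of Li's expanded degenerations \cite{Li}; compare also Blume's toric orbifolds \cite{Bl}.

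\subsection{A torus quotient}

Let $\A=\operatorname{Spec}\K[t_1,\dots,t_{d-1}]$. Define $C\subset\PP^d\times\A$ by
\begin{equation}\label{eqC}
z_iz_j=t_{i+1}\cdots t_{j-1}\,z_{i+1}z_{j-1},\qquad 0\le i,\quad i+2\le j\le d,
\end{equation}
and let $u\in\Gm$ act by $z_j\mapsto u^jz_j$. On the chart $z_j\neq0$ put $x_j=z_{j+1}/z_j$ and $y_j=z_{j-1}/z_j$. The equations express every $z_i/z_j$ as a monomial in $x_j,y_j$ and $t$. They identify the chart with $\{x_jy_j=t_j\}\subset\A^2\times\A$ if $0<j<d$, and with $\A^1\times\A$ if $j=0,d$. Consecutive charts are glued by $x_jy_{j+1}=1$. So $C$ is smooth and is a flat family of chains over $\A$. The fibre $C_t$ has one node for each $j$ with $t_j=0$, and $z_0,\dots,z_d$ is a basis of $H^0(C_t,\cO(1))$.

Consider the points $(t,v)\in\A\times V$, with $v=(v_0,\dots,v_d)$, such that
\begin{equation}\label{stab}
v_0\ne0,\qquad v_d\ne0,\qquad (t_j,v_j)\ne(0,0)\ \text{ for }0<j<d.
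\end{equation}
These are exactly the points for which $f_v(z):=[\sum_j z_jv_j]$ is defined on all of $C_t$. Let $Y$ be the closed subscheme of this open set on which $f_v$ factors through $X$, and put $C_Y=C\times_{\A}Y$. The torus $S=\Gm^{d+1}$ acts on $Y$ and $C_Y$ by
\[
v_j\mapsto s_jv_j,\qquad z_j\mapsto s_j^{-1}z_j,\qquad t_j\mapsto \frac{s_j^2}{s_{j-1}s_{j+1}}\,t_j .
\]
The characters of $t_1,\dots,t_{d-1}$, together with $s_0$ and $s_1$, form a basis of the character lattice. The subtorus acting trivially on $\A$ is $S_0=\{s_j=cu^j\}\cong\Gm^2$.

A family of broken orbits over a scheme $W$ is a flat projective family of chains over $W$, with its fibrewise action, and an equivariant map to $X$ which is a broken orbit on each geometric fibre.

\begin{lemma}\label{moduli}
We have $\cM=[Y/S]$ and $\cT=[C_Y/S]$.
\end{lemma}

\begin{pf}{Lemma \ref{moduli}}
Each point of $Y$ defines a broken orbit. Conversely, let $f:C'\to X$ be a family of broken orbits over $W$. On a geometric fibre the fixed points have levels $0=j_0<\dots<j_r=d$, and $f^*L$ has degree $j_i-j_{i-1}$ on the $i$th component. Hence $f^*L$ has no $H^1$, and its $H^0$ contains each of the weights $0,-1,\dots,-d$ once.

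Locally on $W$, the direct image of $f^*L$ therefore has a homogeneous basis $z_0,\dots,z_d$, and these bases form an $S$-torsor. In the same way, $z_j^2$ generates a weight space of the direct image of $f^*L^{2}$. So $z_{j-1}z_{j+1}=t_jz_j^2$ for a unique function $t_j$ on $W$.

The functions $x_j,y_j$ map the open set $z_j\ne0$ of $C'$ to the $j$th chart of $C_t$. This map is an isomorphism on fibres, hence an isomorphism by flatness. These maps glue to an isomorphism $C'\cong C_t$ which identifies $f^*L$ with $\cO(1)$ and matches the $z_j$. Finally, $f$ is given by an equivariant map $V^\vee\to\bigoplus_j\cO_Wz_j$, that is, by a unique $v$. Thus $Y$ represents broken orbits with a homogeneous basis.
\end{pf}

Let $H_j$ be the line bundle on $\cM$ whose sections are the functions on $Y$ transforming by the character $s_j$. Put $H=H_0+\dots+H_d$ and
\[
\cE:=(\pi_*f^*\Theta_X)^{\Gm}.
\]
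Since $\Theta_X$ is globally generated and chains have $H^1(\cO)=0$, we have $R^1\pi_*f^*\Theta_X=0$. So $\cE$ is a vector bundle on $\cM$.

\begin{proposition}\label{basic}
\begin{enumerate}
\item $Y$ is smooth over $\A$, and $\Theta_{Y/\A}/\cO\cong\cE$, where $\cO$ is generated by the scaling of $v$.
\item The locus $t_1\cdots t_{d-1}\ne0$ in $\cM$ is $[X^\circ/\Gm]$. The open set $f^{-1}(X^\circ)=\{z_0z_d\ne0\}$ of $\cT$ maps isomorphically to $X^\circ$.
\item $\cM$ and $\cT$ are orbifolds with trivial generic stabilizers. The classes $H$ on $\cM$ and $f^*L+\pi^*H$ on $\cT$ are ample.
\end{enumerate}
\end{proposition}

\begin{pf}{Proposition \ref{basic}}
(A) The scheme $\operatorname{Hom}_{\A}(C,X\times\A)$ is smooth over $\A$, since $H^1(C_t,\varphi^*\Theta_X)=0$ for every $\varphi:C_t\to X$. Its subscheme of equivariant maps is the fixed scheme of a torus. It is therefore smooth over $\A$, with relative tangent spaces $H^0(C_t,\varphi^*\Theta_X)^{\Gm}$. The existence of an equivariant isomorphism $\varphi^*L\cong\cO(1)$ is an open condition, because $H^1(C_t,\cO)=0$. The scheme $Y$ is the $\Gm$-torsor of such isomorphisms over this open set.

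(B) If $z_0z_d\neq0$, then all $t_j\ne0$ by (\ref{eqC}). When all $t_j\ne0$, use $S$ to set them equal to $1$. Then $v$ up to a scalar is the point $[\sum v_j]\in X^\circ$, and $S_0$ modulo scalars acts through $\lambda$. On $\cT$, we use this last $\Gm$ to set $z=(1:\dots:1)$.

(C) By (A), the locus in (B) is dense, so $Y$ is irreducible and the generic stabilizers are trivial. We claim that (\ref{stab}) defines both the stable and the semistable locus in $\A\times V$ for the character $s_0\cdots s_d$. A one-parameter subgroup $(c_0,\dots,c_d)$ has a limit at $(t,v)$ if and only if
\[
c_j\ge0\ \text{ whenever }v_j\ne0,\qquad 2c_j\ge c_{j-1}+c_{j+1}\ \text{ whenever }t_j\ne0 .
\]
Under (\ref{stab}), these conditions force all $c_j\ge0$, since they would fail at the first index where a negative minimum is attained. So $\sum c_j>0$ unless $c=0$, and the point is stable. If (\ref{stab}) fails at the index $j$, the subgroup with $c_j=-1$ and all other entries $0$ is destabilizing. This proves the claim.

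The subgroup $c_j=1+j(d-j)$ contracts $\A\times V$ to the origin. So all invariant functions are constant, and the GIT quotient is projective. It contains $Y/S$ as a closed subvariety on which $H$ is ample. The remaining assertions follow because $(\pi,f):\cT\to\cM\times X$ is finite.
\end{pf}

Each component of a broken orbit is determined, up to isomorphism, by the orbit that it covers. Hence {\it a point of $\sM$ is determined by the corresponding curve in $X$}. In characteristic zero, the cycle map $\sM\to\operatorname{Chow}(X)$ is therefore injective, and it identifies the normal variety $\sM$ with the normalized Chow quotient.

\subsection{Boundary divisors}

The divisor $D_j:=\{t_j=0\}$ of $\cM$ is the disjoint union, over the components $F$ of level $j$, of the divisors $D_F$ on which $[v_j]\in F$. Each $D_F$ is nonempty, because $f$ is surjective and a point of an inner component can only be the image of a node. Put $\partial\cM=\sum_FD_F$.

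We have $\pi^*D_F=D_F^-+D_F^+$, where $D_F^-$ is the part of the chain before the node and $D_F^+$ is the part after it. Near the node, they are given by $x_j=0$ and $y_j=0$ respectively. Let $\Sigma_0,\Sigma_\infty\subset\cT$ be the sections formed by the starts and the ends. They induce maps $\ev_0:\cM\to F_0$ and $\ev_\infty:\cM\to F_\infty$. Put
\[
\partial\cT=\Sigma_0+\Sigma_\infty+\pi^*\partial\cM .
\]
Its support is $\{z_0z_d=0\}$. By Proposition \ref{basic}(A), both boundaries have simple normal crossings.

Let $\psi_0,\psi_\infty$ be the conormal bundles of $\Sigma_0,\Sigma_\infty$. Reading off the characters of $v_0,v_d,x_0,y_d$ and $t_j$, we find
\begin{equation}\label{classes}
\begin{gathered}
H_0=\ev_0^*L,\qquad H_d=\ev_\infty^*L,\qquad \psi_0=H_1-H_0,\qquad\psi_\infty=H_{d-1}-H_d,\\
D_j=2H_j-H_{j-1}-H_{j+1},\qquad \partial\cM=\psi_0+\psi_\infty .
\end{gathered}
\end{equation}
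Moreover, $z_j$ is a section of $f^*L-\pi^*H_j$.

\section{The Quotient and the Bia{\l}ynicki-Birula Cells}\label{bb}

\subsection{Smoothness of the universal family}

\begin{pf}{Theorem \ref{smooth}}
(C)$\Rightarrow$(B). Every tangent weight has the form $\langle\lambda,\alpha\rangle$ for a root $\alpha$.

(B)$\Rightarrow$(A). Let $\varphi$ be a broken orbit, and consider a component with coordinate $u$. Choose homogeneous local parameters of $X$ at $\varphi(0)$. Those of weight $\le0$ pull back to zero. The others have weight $1$ and pull back to constant multiples of $u$, not all zero. So the orbit covered by this component has trivial isotropy, and $\varphi$ is unramified at $0$, with tangent direction of weight $1$. Likewise, it is unramified at $\infty$, with tangent direction of weight $-1$. The two branches at a node thus have independent tangent directions. Different components occupy different intervals of levels, so $\varphi$ is a closed embedding.

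It follows that every family of broken orbits over $W$ embeds in $X\times W$, and is determined by its image up to a unique isomorphism. Hence $\cM$ has trivial stabilizers and is a smooth projective variety. The morphism $\cM\to\operatorname{Hilb}(X)$ is a proper monomorphism, so it is a closed embedding. By Proposition \ref{basic}(B), its image is $X\hq\Gm$. The universal family is the smooth variety $\cT$.

(A)$\Rightarrow$(C). Let $U\subset X\times(X\hq\Gm)$ be the universal family. It is irreducible, its fibres are invariant curves, and it maps onto $X$. In particular, $\Gm$ acts faithfully on $U$. Choose a maximal torus containing $\lambda$ and a Borel subgroup for which $\lambda$ is dominant. Let $x\in X$ be the point fixed by the opposite Borel subgroup. The roots occurring in $\Theta_{X,x}$ are positive, and they include the highest root $\tilde\alpha$ of each simple factor.

Suppose that $m=\langle\lambda,\tilde\alpha\rangle>0$. The orbit of $x$ under the root subgroup of $\tilde\alpha$ is an affine line on which $\Gm$ acts with weight $m$. One of its nonzero points lies in some fibre $U_h$, and then the whole line does. So $m$ is a weight of the tangent space of $U$ at $q=(x,h)$.

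This tangent space has no negative weights, since $\Theta_{X,x}$ has none and the action on $X\hq\Gm$ is trivial. As $U$ is smooth, the number of positive weights is the dimension of the set of points flowing to $q$ \cite{BB}. That set lies in the curve $U_h$. Therefore $m$ is the only nonzero weight at $q$. The linearly reductive group scheme $\mu_m$ then acts trivially on the tangent space at $q$, and hence on $U$. So $m=1$. We conclude that $0\le\langle\lambda,\alpha\rangle\le1$ for all positive roots $\alpha$.
\end{pf}

\subsection{Normal bundles of the boundary}

We return to an arbitrary $\lambda$. The stacks
\[
\cP_F^\pm:=[(X^\pm(F)\setminus F)/\Gm]
\]
are bundles of weighted projective stacks over $F$. Let $\cO(1)$ be the line bundle on $\cP_F^\pm$ whose sections are the homogeneous functions of degree $\pm1$.

\begin{lemma}\label{contr}
\begin{enumerate}
\item For each inner $F$, the divisor $D_F$ is irreducible. There is a birational morphism $g_F:D_F\to\cP_F^-\times_F\cP_F^+$ with $\cO_{D_F}(D_F)=g_F^*\cO(-1,-1)$.
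\item There are birational morphisms $\cM\to\cP^+_{F_0}$ and $\cM\to\cP^-_{F_\infty}$ under which $\cO(1)$ pulls back to $\psi_0$ and $\psi_\infty$ respectively.
\end{enumerate}
\end{lemma}

\begin{pf}{Lemma \ref{contr}}
Let $j=\ell(F)$. Over $D_F$, evaluate $f_v$ at the points $(x_j,y_j)=(0,1)$ and $(1,0)$ of the $j$th chart. This gives
\[
p^-=[v_j+v_{j-1}+t_{j-1}v_{j-2}+\cdots],\qquad p^+=[v_j+v_{j+1}+t_{j+1}v_{j+2}+\cdots].
\]
As $f_v$ contracts no component, $p^\pm\in X^\pm(F)\setminus F$. Both points have the limit $[v_j]$. An element $s\in S$ moves $p^+$ by $s_{j+1}/s_j\in\Gm$ and $p^-$ by $s_j/s_{j-1}\in\Gm$. We obtain $g_F$, and the two bundles $\cO(1)$ pull back to $H_{j-1}-H_j$ and $H_{j+1}-H_j$. The formula for the normal bundle now follows from (\ref{classes}).

The locus in $D_F$ where $t_i\ne0$ for all $i\ne j$ is dense, by Proposition \ref{basic}(A). On it we may set these $t_i$ equal to $1$. Then $v$ up to a scalar is equivalent to the pair $(p^-,p^+)$, which is subject only to the open conditions $p^-\in X^+(F_0)$ and $p^+\in X^-(F_\infty)$. The remaining torus, modulo scalars, is $\Gm^2$ acting on this pair. So $g_F$ is an open embedding on this locus. Its target is irreducible, which proves (A).

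For (B), argue in the same way with the points $x_0=1$ and $y_d=1$.
\end{pf}

\begin{proposition}\label{normal}
Let $E$ be a component of $\partial\cM$ or of $\partial\cT$. Then $H^i(E,\cO_E(E))=0$ for all $i>0$.
\end{proposition}

\begin{pf}{Proposition \ref{normal}}
We first compute the derived direct image of $\cO(-1)$ under $\cP_F^\pm\to F$. Let $m_1,\dots,m_\nu$ be the absolute values of the weights of $N_F^\pm$. On a fibre, the cohomology of $\cO(-1)$ is the part of degree $-1$ in $H^*(\A^\nu\setminus\{0\},\cO)$, where the coordinates have degrees $m_1,\dots,m_\nu$. If $\nu\ge2$, only degrees $\ge0$ and degrees $\le-\sum m_i\le-2$ occur. If $\nu=1$, only multiples of $m_1$ occur. So the direct image vanishes unless $\nu=m_1=1$. In that case $\cP_F^\pm=F$ and $\cO(-1)=N_F^\pm$. This line bundle is a direct summand of $\Theta_X|_F$, so it is globally generated.

Now apply Lemmas \ref{bir} and \ref{contr}, and the K\"unneth formula over $F$. For $E=D_F$, the cohomology of $\cO_E(E)$ either vanishes or equals that of $N_F^-\otimes N_F^+$, a globally generated line bundle on the flag variety $F$. For $E=\Sigma_0$ or $\Sigma_\infty$, it either vanishes or equals that of the globally generated line bundle $N_{F_0}^+$ or $N_{F_\infty}^-$. Kempf's theorem settles these cases.

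It remains to treat $E=D_F^\pm$, which is a family of chains over $D_F$. The relation $\pi^*D_F=D_F^-+D_F^+$ shows that $\cO_E(E)$ restricts to $\cO(-p)$ on each fibre, where $p$ is the start or the end. This line bundle has no cohomology.
\end{pf}

\section{Rigidity and Positivity}\label{diff}

\subsection{Cohomology of the tangent sheaf}

Write $\Theta^{\log}$ for the subsheaf of vector fields tangent to the boundary.

\begin{lemma}\label{log}
There are exact sequences
\[
0\to\cO_{\cM}\to\cE\to\Theta_{\cM}^{\log}\to0,\qquad
0\to\cO_{\cT}\to\Theta_{\cT}^{\log}\to\pi^*\Theta_{\cM}^{\log}\to0 .
\]
Consequently $-K_{\cM}-\partial\cM=\det\cE$ and $K_{\cT}+\partial\cT=\pi^*(K_{\cM}+\partial\cM)$.
\end{lemma}

\begin{pf}{Lemma \ref{log}}
Since $Y\to\A$ is smooth, $\Theta_Y^{\log}/\Theta_{Y/\A}$ is free with basis $t_j\partial_{t_j}$. The characters of the $t_j$ are part of a lattice basis. So in every characteristic $\operatorname{Lie}S\otimes\cO_Y$ maps onto this quotient, with kernel $\operatorname{Lie}S_0\otimes\cO_Y$. Hence
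\[
\Theta_{\cM}^{\log}=\Theta_{Y/\A}\big/(\operatorname{Lie}S_0\otimes\cO_Y).
\]
Dividing first by the scalars and using Proposition \ref{basic}(A), we get the first sequence.

In the chart $x_jy_j=t_j$, the map $\Theta^{\log}_{C_Y}\to\pi^*\Theta_Y^{\log}$ is surjective, with kernel generated by $x_j\partial_{x_j}-y_j\partial_{y_j}$. The two end charts behave in the same way. These generators glue to the vector field of the $\Gm$-action, which is $S$-invariant. Dividing by $\operatorname{Lie}S\otimes\cO$ gives the second sequence.
\end{pf}

\begin{pf}{Theorem \ref{rigid}}
By Proposition \ref{basic}(B) and Lemma \ref{bir}, we have $Rf_*\cO_{\cT}=\cO_X$. We also have $R\pi_*\cO_{\cT}=\cO_{\cM}$. Therefore, for $i>0$,
\[
H^i(\cM,\cO)=H^i(\cT,\cO)=H^i(X,\cO)=0
\]
and
\[
H^i(\cM,\pi_*f^*\Theta_X)=H^i(\cT,f^*\Theta_X)=H^i(X,\Theta_X)=0 .
\]
The bundle $\cE$ is a direct summand of $\pi_*f^*\Theta_X$, so it has no higher cohomology. By Lemma \ref{log}, neither does $\Theta^{\log}_{\cM}$, and then neither does $\Theta^{\log}_{\cT}$. On both orbifolds we have an exact sequence
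\[
0\to\Theta^{\log}\to\Theta\to\bigoplus\nolimits_E\cO_E(E)\to0,
\]
where $E$ runs over the boundary components. Proposition \ref{normal} completes the proof of the vanishing. The last assertion follows from Theorem \ref{smooth}.
\end{pf}

\subsection{The canonical class}

\begin{proposition}\label{can}
In $\operatorname{Pic}(\cM)$ we have
\[
-K_{\cM}-\partial\cM=\ev_0^*(-K_X)+w(F_0)\,\psi_0-\sum_{F\ \mathrm{inner}}w(F)\,D_F .
\]
\end{proposition}

\begin{pf}{Proposition \ref{can}}
For a $\Gm$-equivariant coherent sheaf $\cV$ on $\cT$, put $\delta(\cV)=\det(R\pi_*\cV)^{\Gm}$. This is additive in exact sequences. By Lemma \ref{log}, we must compute $\delta(\cV)$ for $\cV=f^*\Theta_X$. Fix an integer $n$ larger than all tangent weights, and put
\[
\cV'=\cV\Big(-n\Sigma_0-n\sum\nolimits_FD_F^-\Big).
\]
The bundle $\cO(-\Sigma_0)$ has weight $-1$ along $\Sigma_0$. The bundle $\cO(-D_F^-)$ has weight $-1$ at the nodes mapping to $F$. Both have weight $0$ at all other fixed points. So Lemma \ref{chain}(B) applies to $\cV'$ on each fibre, and $\delta(\cV')=0$. We pass from $\cV$ to $\cV'$ by subtracting one divisor at a time, beginning with $\Sigma_0$.

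The first quotients are $\cV(-i\Sigma_0)|_{\Sigma_0}$ for $0\le i<n$. The invariant part of the $i$th one is $\ev_0^*(\Theta_X|_{F_0})_i\otimes\psi_0^{i}$, where the subscript denotes the part of weight $i$. All weights at the source are $\ge0$. So these quotients contribute $\ev_0^*(-K_X)+w(F_0)\psi_0$ in total.

For each inner $F$ we then get $n$ quotients, indexed by $0\le i<n$, which are vector bundles on the family of chains $D_F^-\to D_F$. The $i$th one has negative weights at the start. At the end it has the weights $m-i$, where $m$ runs over the weights of $\Theta_X$ along $F$. By Lemma \ref{chain}(A), its invariant direct image is a complex on $D_F$ of rank $-\#\{m>i\}$. As a complex on $\cM$, it therefore has determinant $-\#\{m>i\}\,D_F$. The sum over $i$ is $-w(F)D_F$.
\end{pf}

For the Lagrangian Grassmannian $\mathrm{LG}(n,2n)$ with its standard action, the component of level $j$ has $w=\binom{n-j+1}{2}$. The formula gives $-K_{\cM}-\partial\cM=H_1+\dots+H_{n-1}$, in agreement with \cite{FMW}. In Picard number one, equalized actions were treated in \cite{OS}.

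\begin{corollary}\label{GB}
Let $X=G/B$, and let $L$ be the very ample line bundle with $2L=-K_X$. Then
\[
-K_{\cM}-\partial\cM=H_0+H_d,\qquad -K_{\cT}-\partial\cT=\pi^*(H_0+H_d).
\]
\end{corollary}

\begin{pf}{Corollary \ref{GB}}
At every fixed point of $G/B$, the absolute values of the tangent weights have the same sum $c=\sum_{\alpha>0}|\langle\lambda,\alpha\rangle|$. So $-K_X$ has weight $2w(F)-c$ along $F$, while $L$ has weight $-\ell(F)$. The linearizations of $2L$ and $-K_X$ differ by a character, so $w+\ell$ is constant. Evaluating at the sink gives $w(F)=d-\ell(F)$. By (\ref{classes}),
\[
\sum\nolimits_j(d-j)D_j=d\,\psi_0+H_0-H_d .
\]
Substitute this and $\ev_0^*(-K_X)=2H_0$ into Proposition \ref{can}, and use Lemma \ref{log}.
\end{pf}

For the smallest regular dominant coweight, $H_0$ and $H_d$ are trivial, and the corollary is what Knutson's conjecture \cite{Kn} predicts for the whole flag variety. We use it as a tool, for arbitrary $\lambda$.

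\subsection{Fano type}

Define effective divisors on $\cM$ and $\cT$ by
\[
E_{\cM}=\sum\nolimits_j j(d-j)D_j,\qquad E_{\cT}=\dv(z_0z_d)+\pi^*E_{\cM}.
\]
Their supports are $\partial\cM$ and $\partial\cT$. By (\ref{classes}),
\[
E_{\cM}\sim2H-(d+1)(H_0+H_d),\qquad E_{\cT}\sim2(f^*L+\pi^*H)-(d+2)\pi^*(H_0+H_d).
\]
Suppose that $X=G/B$ and $2L=-K_X$. Corollary \ref{GB} gives
\begin{equation}\label{ample}
\begin{aligned}
-(K_{\cM}+\partial\cM-\epsilon E_{\cM})&\sim_{\mathbb Q}\big(1-(d+1)\epsilon\big)(H_0+H_d)+2\epsilon H,\\
-(K_{\cT}+\partial\cT-\epsilon E_{\cT})&\sim_{\mathbb Q}\big(1-(d+2)\epsilon\big)\pi^*(H_0+H_d)+2\epsilon(f^*L+\pi^*H).
\end{aligned}
\end{equation}
Since $H_0$ and $H_d$ are nef, both classes are ample for small rational $\epsilon>0$.

\begin{proposition}\label{fullflag}
Let $X=G/B$. Then $\sT$ is of Fano type in characteristic zero, and globally $F$-regular in characteristic $p>0$.
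\end{proposition}

\begin{pf}{Proposition \ref{fullflag}}
In characteristic zero, put $\Delta=\partial\cT-\epsilon E_{\cT}$ for small $\epsilon>0$. It has normal crossing support and coefficients in $(0,1)$. The map $\cT\to\sT$ is locally a quotient by a finite group, and it is an isomorphism away from the boundary. So $K_{\cT}+\Delta$ is the pullback of $K_{\sT}+\Delta'$ for an effective $\Delta'$, and $(\sT,\Delta')$ is klt by \cite[Proposition 5.20]{KM}. The class $-(K_{\sT}+\Delta')$ is ample by (\ref{ample}).

Now let the characteristic be $p>0$, and write $\mathrm{Fr}$ for the Frobenius morphism. We recall two facts from \cite[\S\S1.3, 1.4, 2.3]{BK}. First, on a normal variety, maps $\mathrm{Fr}_*\cO\to\cO$ correspond to sections of $(1-p)K$. Such a map preserves the ideal of a prime divisor if and only if the section vanishes to order at least $p-1$ along it. Second, let $\sigma\in H^0(X,-K_X)$ be the product of the highest and lowest weight vectors of $H^0(X,L)$. Then $\dv\sigma$ is the reduced sum of the Schubert and opposite Schubert divisors, and a scalar multiple of $\sigma^{p-1}$ splits $X$.

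Choose the Borel subgroup so that $\lambda$ is dominant. The two factors of $\sigma$ are then linear forms $\eta_0$ on $V_0$ and $\eta_d$ on $V_d$, and
\[
f^*\sigma=z_0z_d\,\eta_0(v_0)\,\eta_d(v_d).
\]
Here $\eta_0(v_0)\eta_d(v_d)$ is a section of $\pi^*(H_0+H_d)$. Multiply it by the canonical section of $\cO(\partial\cT)$. By Corollary \ref{GB}, the product is an $S$-invariant section $\tau$ of $-K_{C_Y}$. It has the same zero set as $f^*\sigma$. The map $\theta:\mathrm{Fr}_*\cO_{C_Y}\to\cO_{C_Y}$ given by $\tau^{p-1}$ preserves the radical ideal of this set.

Over $X^\circ$, the variety $C_Y$ is an $S$-torsor. In a local trivialization, $\tau$ is the product of an anticanonical section on the base and the invariant anticanonical section of $S$. The $(p-1)$st power of the latter is the standard splitting of $S$. Hence $\theta$ sends $S$-invariant functions to $S$-invariant functions, and is nonzero on them. It thus induces a nonzero map $\theta:\mathrm{Fr}_*\cO_{\sT}\to\cO_{\sT}$. This map preserves the ideal of the reduced preimage $Z\subset\sT$ of $\dv\sigma$.

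The corresponding section of $(1-p)K_{\sT}$ therefore vanishes along $(p-1)Z$. Since $\sT\to X$ is proper and birational, it gives a nonzero section of $(1-p)K_X$ vanishing along $(p-1)\dv\sigma$. That section is a scalar multiple of $\sigma^{p-1}$. So, after scaling, $\theta$ is a splitting, and it also splits $\cO_{\sT}\to\mathrm{Fr}_*\cO_{\sT}(Z)$. Finally, $\sT\setminus Z\cong X\setminus\dv\sigma$ is smooth and affine. By \cite[Theorem 3.9]{SS}, a normal variety which is split along an effective divisor with smooth affine complement is globally $F$-regular.
\end{pf}

\begin{lemma}\label{proj}
Let $\widetilde\sM,\widetilde\sT$ be the coarse spaces attached to $G/B$, and $\sM,\sT$ those attached to $G/P$, for the same $\lambda$. The projection $q:G/B\to G/P$ induces a morphism $g:\widetilde\sT\to\sT$ with $g_*\cO=\cO$.
\end{lemma}

\begin{pf}{Lemma \ref{proj}}
Let $\Gamma\subset\widetilde\sM\times\sM$ be the closure of the graph of the rational map induced by $q$, and let $(\tilde m,m)\in\Gamma$. Choose a discrete valuation ring $R$ and a map $\operatorname{Spec}R\to\Gamma$ sending the closed point to $(\tilde m,m)$ and the generic point to the generic point. After extending $R$, this map comes from families of broken orbits in $G/B$ and in $G/P$. By flatness and properness, the images of both families in $G/P\times\operatorname{Spec}R$ are the closure of one and the same orbit in the generic fibre. So the curve of $m$ is the image under $q$ of the curve of $\tilde m$. Since this curve determines $m$, the birational morphism $\Gamma\to\widetilde\sM$ is finite. It is an isomorphism because $\widetilde\sM$ is normal.

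We obtain a morphism $\widetilde\sT\to\sM\times G/P$. Its image is that of $\sT$, and $\sT$ is the normalization of this image. So the morphism lifts to $g$. Finally, $g_*\cO=\cO$ because $\K(G/P)$ is algebraically closed in $\K(G/B)$.
\end{pf}

\begin{pf}{Theorem \ref{fanotype}}
Both $\widetilde\sT\to\sT$ and $\sT\to\sM$ are surjective, and the direct image of $\cO$ under each is $\cO$. Global $F$-regularity descends along such morphisms \cite[Lemma 1.2]{LRT}. In characteristic zero, so does the property of being of Fano type \cite[Corollary 5.2]{FG}. Now apply Proposition \ref{fullflag}. A globally $F$-regular projective variety is of Fano type by \cite[Theorem 1.1]{SS}. In characteristic zero, $\sM$ and $\sT$ have quotient singularities, so they are $\mathbb Q$-factorial. They are then Mori dream spaces by \cite[Corollary 1.3.2]{BCHM}.
\end{pf}

\subsection{The weak Fano property}

\begin{pf}{Theorem \ref{weak}}
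(A) Take $2L=-K_X$. Both anticanonical classes are big by (\ref{ample}). Let $U^+\subset G$ be the unipotent group generated by the root subgroups with $\langle\lambda,\alpha\rangle>0$. Since $X=G/B$, the action gives an isomorphism $U^+\times F_0\cong X^+(F_0)$. Thus $\cP^+_{F_0}$ is the product of $F_0$ with a weighted projective stack, and its $\cO(1)$ is nef. By Lemma \ref{contr}(B), $\psi_0$ is nef. The same holds for $\psi_\infty$. By Corollary \ref{GB} and (\ref{classes}),
\begin{align*}
-K_{\cM}&=H_0+H_d+\psi_0+\psi_\infty,\\
-K_{\cT}&=\pi^*(H_0+H_d)+(\Sigma_0+\pi^*\psi_0)+(\Sigma_\infty+\pi^*\psi_\infty).
\end{align*}
The class $\Sigma_0+\pi^*\psi_0$ is trivial on $\Sigma_0$ and nonnegative on all other curves, so it is nef. The same applies at $\Sigma_\infty$. This proves (A).

(B) Here $\lambda$ is minuscule, so the universal family is the smooth variety $\cT$. Let $L=\cO(1,1)$, so that $X\subset\PP(\K^5\otimes\bigwedge^3\K^5)$. A fixed component is determined by the dimensions $(k_1,k_2,k_3)$ of the weight zero parts of $\Lambda_1$, $\Lambda_3/\Lambda_1$ and $\K^5/\Lambda_3$. We have $\ell=3-2k_1-k_2$ and $w=k_1(2-k_2)+(k_1+k_2)(2-k_3)$. This gives $d=3$ and the following table.
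\[
\begin{array}{c|ccccc}
 &F_0&F_1&F_1'&F_2&F_\infty\\ \hline
(k_1,k_2,k_3)&(1,1,0)&(0,2,0)&(1,0,1)&(0,1,1)&(0,0,2)\\
\ell&0&1&1&2&3\\
w&5&4&3&1&0
\end{array}
\]
Let $e_1,\dots,e_5$ be the standard basis, and write $e_{ijk}=e_i\wedge e_j\wedge e_k$. For $(a,b)\ne(0,0)$, set $t=(ab,0)$ and
\[
v_0=e_1\otimes e_{132},\quad v_1=a\,e_3\otimes e_{132}+b\,e_1\otimes e_{134},\quad v_2=e_3\otimes e_{134},\quad v_3=e_3\otimes e_{534}.
\]
The curve $C_t$ is the union of the conic $z_0z_2=ab\,z_1^2$, $z_3=0$, and the line $z_0=z_1=0$. The conic maps into the quadric surface of flags $\langle e_1+xe_3\rangle\subset\langle e_1,e_3,e_2+ye_4\rangle$. The line maps to the pencil of flags $\langle e_3\rangle\subset\langle e_1+ye_5,e_3,e_4\rangle$. So $(t,v)\in Y$.

Scaling $(a,b)$ amounts to the action of $s_1$. We thus obtain a curve $\gamma:\PP^1\to\cM$ with $H_1\cdot\gamma=1$ and $H_j\cdot\gamma=0$ for $j\neq1$. It meets $D_{F_1}$ transversally at $b=0$ and $D_{F_1'}$ transversally at $a=0$. By (\ref{classes}),
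\[
D_{F_2}\cdot\gamma=-1,\qquad\psi_0\cdot\gamma=1,\qquad\partial\cM\cdot\gamma=1 .
\]
Since $\ev_0$ is constant on $\gamma$, Proposition \ref{can} gives
\[
(-K_{\cM}-\partial\cM)\cdot\gamma=5-4-3+1=-1 .
\]
Let $\gamma_0$ be the lift of $\gamma$ to $\Sigma_0$. Then $\partial\cT\cdot\gamma_0=-\psi_0\cdot\gamma+\partial\cM\cdot\gamma=0$. By Lemma \ref{log}, $-K_{\cT}\cdot\gamma_0=-1$.
\end{pf}

\end{document}
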